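# Interacting generalized Wilson–Dirac fermions in (1+1) dimensions: rigorous gaps and topological phase boundaries for arbitrary hopping phases

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized Wilson–Dirac chain of Kuno, Ichinose and Takahashi has a Haldane-like phase diagram when its fermions do not interact. We add the repulsive Gross–Neveu coupling $V$ and prove results on the many-body phase diagram for arbitrary hopping phases. Outside the topological lobes, the many-body gap is at least the band gap for every $V\ge0$. Inside them, the topological phase persists at least for $V<0.48\,g$, where $2g$ is the band gap, and the open chain has gapless excitations. At weak coupling we locate the phase boundary from both sides, obtaining its exact slope for all hopping phases. A band insulator of this family stays uniformly gapped for all $V\ge0$ if and only if its winding number vanishes. The main tools are a sharp lower bound on the gap in terms of the Yang–Lee edge and a differential inequality for the motion of that edge.

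## Introduction

The Wilson–Dirac chain is both a basic lattice field theory and a basic topological insulator, which makes it a natural target for cold-atom simulation. Kuno, Ichinose and Takahashi [1] introduced a generalized Wilson–Dirac model (GWDM) with freely tunable hopping phases. They identified a chiral-symmetry (CS) condition and found two topological lobes. They also observed that the interspecies interaction turns the chain into a lattice Gross–Neveu model, and left its analysis open.

Free ladders of this type have since been classified [2]. The interacting chain at the standard Wilson–Dirac phases has been studied by mean-field theory, large-$N$ methods and tensor networks [3,4], as has its Euclidean version [5]. These studies find topological, trivial and parity-breaking (Aoki) phases. General theorems show that a free-fermion gap survives sufficiently weak interactions [6,7], but they do not locate phase boundaries.

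Another recent development is the Lee–Yang theorem for fermions [8]. For spin systems, the Lee–Yang property has been turned into gap bounds proportional to an applied field [9,10]. Such bounds vanish with the field, whereas the topological phase of the GWDM lies at exactly zero symmetry-breaking field.

Here we obtain gap bounds at zero field and use them to control the interacting phase diagram. Theorem 1 adapts the methods of Refs. [8,10]. The new steps are Lemmas 2 and 3, which lead to Theorems 2 and 3. We assume neither time-reversal symmetry nor the absence of a sign problem. Proofs are given in Methods, and $\hbar=1$.

## Results

**Generalized Wilson–Dirac fermions with Gross–Neveu coupling.** Let $\Psi_j=(a_j,b_j)^t$ on a ring of $L$ sites threaded by an arbitrary flux. Define
$$q_j=\Psi_j^\dagger\Psi_j-1,\qquad p_j=1-2q_j^2,\qquad \mathbf s_j=\Psi_j^\dagger\boldsymbol\sigma\Psi_j .$$
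We study
$$H=\sum_k\Psi_k^\dagger\,\mathbf d(k)\cdot\boldsymbol\sigma\,\Psi_k-\frac V4\sum_jp_j,\qquad \mathbf d(k)=\mathbf d_0+\mathbf d_1\cos k+\mathbf d_2\sin k,\tag{1}$$
with $V\geq0$. The interaction equals $V\sum_j(a_j^\dagger a_j-\frac12)(b_j^\dagger b_j-\frac12)$ and is invariant under on-site spin rotations. We write $J$ for the norm of the hopping term on one bond.

After a spin rotation and a momentum shift, the GWDM under the CS condition is [1]
$$\mathbf d(k)=\big(2\cos k,\;0,\;\Delta-2\cos(k-\alpha)\big),\qquad \alpha=-\theta_a-\tfrac12(\theta^+-\theta^-).\tag{2}$$
Its winding number is $N_w=\pm1$ in the lobes $|\Delta|<2|\sin\alpha|$ and zero outside.

We call Eq. (1) *chiral* if $d_y\equiv0$. The term used for pumping in Ref. [1] is a pseudoscalar mass,
$$H(M)=H-M\sum_js_j^y .$$

Let $Q=\sum_jq_j$, and put $\nu_0=2$ and $\nu_Q=|Q|$ for $Q\neq0$. A Hamiltonian has *gap scale* $G$ if its ground state is unique, has $Q=0$, and lies at least $\nu_QG$ below every other level of charge $Q$. The free chain has gap scale $\min_k|\mathbf d(k)|$.

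To distinguish phases we use the twist operator [11,12]
$$U_\ell=\exp\Big(i\sum_j\theta_jq_j\Big),$$
where $\theta_j$ rises linearly from $0$ to $2\pi$ over $\ell$ bonds and is constant on either side. In a gapped chiral chain, $\langle U_\ell\rangle$ is real and close to $\pm1$ for large $\ell$. We call the chain *topological* if the sign is negative and *trivial* if it is positive. At $V=0$ the sign is $(-1)^{N_w}$.

**Outside the topological lobes.** The curve $\mathbf d(k)$ is an ellipse, possibly degenerate.

**Theorem 1.** *Suppose the filled ellipse lies at distance $g>0$ from the origin. Then $H$ has gap scale $g$ for every $V\ge0$, on the ring and on the open chain.*

Outside the lobes, $2g$ is the band gap. Repulsion therefore cannot lower the gap below its free value there, and it cannot create a topological phase. For a chiral chain, $H(M)$ has gap scale $|M|$ at every coupling. All transitions are thus confined to $M=0$ and $|\Delta|\le2|\sin\alpha|$.

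**Inside the topological lobes.** For a chiral chain with $g=\min_k|\mathbf d(k)|>0$, define
$$\mu_0(X)=\frac1L\sum_k\frac{X}{\sqrt{|\mathbf d(k)|^2-X^2}},\qquad 0<X<g.\tag{3}$$

**Theorem 2.** *If $G=X-V\left(\frac12+\mu_0(X)\right)$ is positive, then $H(M)$ on the ring has gap scale $\sqrt{M^2+G^2}$ for every real $M$. In particular, one may take*
$$G=\tfrac35g-\tfrac54V\qquad\text{for } V<\tfrac{12}{25}g,\tag{4}$$
*and in this range the chain is topological whenever $N_w\ne0$.*

For Eq. (2), $g$ is concave in $\Delta$ across a lobe and equals $2\sqrt{1-|\cos\alpha|}$ at $\Delta=0$. The topological phase therefore contains the region
$$0\le V<0.96\,\sqrt{1-|\cos\alpha|}\,\Big(1-\frac{|\Delta|}{2|\sin\alpha|}\Big).$$

**The interacting phase boundary.** Define
$$\Delta_c(V)=2|\sin\alpha|-\kappa(\alpha)V,\qquad \kappa(\alpha)=\frac{|\sin\alpha|}{2\pi}\int_0^\pi\frac{\sin u\,du}{\sqrt{\cos^2u+\cos^2(u-\alpha)}}.\tag{5}$$

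**Theorem 3.** *Fix $\alpha\notin\pi\mathbb Z$. There are constants $C,V_0>0$ such that, for $0<V<V_0$, the ring (2) is gapped uniformly in large $L$ whenever $\big||\Delta|-\Delta_c(V)\big|\ge CV^{9/8}$. It is topological for $|\Delta|<\Delta_c$ and trivial for $|\Delta|>\Delta_c$.*

At the standard Wilson–Dirac point, $\kappa(\pi/2)=1/\pi$. This proves the mean-field slope of Ref. [3], and Eq. (5) extends it to all hopping phases.

The pseudoscalar condensate $\lim_{M\to0}\lim_{L\to\infty}\langle s^y_j\rangle$ vanishes in the gapped chiral regions of Theorems 1–3. At weak coupling, any Aoki phase must therefore lie in a window of width $O(V^{9/8})$.

**Edge modes and strong coupling.**

**Theorem 4.** *Consider a chiral chain with a band gap and $N_w\neq0$.*

*(a) At the topological points given by Eq. (4) or Theorem 3, the $Q=0$ gap of the open chain tends to zero as $L\to\infty$.*

*(b) For every $\gamma>0$ there is a $V_1$ such that, on every large ring, the $Q=0$ gap falls below $\gamma$ at some $V\le V_1$.*

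*(c) If $\mathbf d_0\ne0$, half-filled odd rings are uniformly gapped and trivial for $V\ge C'J^2/|\mathbf d_0|$, where $C'$ is universal.*

Theorems 1 and 4(b) show that a chiral band insulator of the form (1) stays uniformly gapped for all repulsions exactly when $N_w=0$. For $\Delta\neq0$ inside a lobe, the gap must close at a finite coupling between $0.48\,g$ and $C'J^2/|\Delta|$.

**Topological charge pumping.** Take a simple loop in the $(\Delta,M)$ plane that meets $M=0$ at two points, one inside a lobe and one outside its closure. Suppose $V<0.48\,g$ at the inner point.

By Theorems 1 and 2, the gap stays open along the whole loop, for every flux and every coupling in $[0,V]$. The many-body Chern number, which gives the pumped charge [13], therefore keeps its free value $\pm1$. The allowed interaction does not depend on how narrow the loop is in the $M$ direction.

## Discussion

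We have extended the phase diagram of Ref. [1] to interacting fermions. The trivial region is controlled at all couplings with an optimal gap bound. The topological region is controlled up to an explicit coupling, and its boundary is determined to first order in $V$.

The constant $0.48$ is not optimal: in the flat-band case the transition is at $V=4g$ [3]. We do not prove that an Aoki phase exists, nor determine the nature of the transitions. Theorem 4(a) establishes gapless boundary excitations but not their multiplicity. Attractive interactions are outside the scope of the method.

## Methods

**Zero-free states.** Let $\eta$ act on each of $n$ sites as a Pauli matrix along a fixed axis, with eigen-orbitals $e_{j\pm}$. Put $s^\eta_j=\Psi_j^\dagger\eta\Psi_j$ and $\hat S=\sum_js_j^\eta$.

For an $n\times n$ matrix $K$, let $\Phi_K$ be the Slater determinant of the vectors $e_{j+}+\sum_iK_{ij}e_{i-}$. Write $B_r=\{\|K\|<r\}$. The matrices in $B_1$ parametrize exactly the $n$-dimensional subspaces on which $v^\dagger\eta v$ is positive definite.

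A half-filled state $\psi$ is determined by the polynomial $f_\psi(K)=\langle\Phi_{\bar K}|\psi\rangle$. Let $\mathcal C$ be the set of states for which $f_\psi$ has no zero in $B_1$. By Hurwitz's theorem, $\mathcal C\cup\{0\}$ is closed. Two kinds of operator preserve $\mathcal C$. This is a state-vector version of the fermionic Lee–Yang property [8].

(i) *The second quantization $\Gamma(A)$ of a matrix with $A\eta A^\dagger\ge\eta$.* Indeed, $A^\dagger$ maps positive subspaces to positive subspaces of the same dimension. Differentiating in $\tau$ shows that this includes $A=e^{-\tau h}$ whenever $h\eta+\eta h^\dagger\le0$.

(ii) *The operator $e^{\tau p_j}$, for $\tau\ge0$.* Fix $\psi\in\mathcal C$ and $K\in B_1$. By (i),
$$\langle\Phi_{\bar K}|z^{1-s_j^\eta}|\psi\rangle=A_0+A_1z+A_2z^2\neq0\qquad(0<|z|\le1).$$
As a function of $K$, $A_0$ is a limit of zero-free functions and is nonzero at $K=0$. Hence $A_0\ne0$, and the polynomial equals $A_0(1+\xi_1z)(1+\xi_2z)$ with $|\xi_i|<1$.

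With $t=e^{-2\tau}$, the amplitude of $e^{\tau p_j}\psi$ is proportional to
$$A_0+tA_1+A_2=\tfrac{A_0}{2}\big[(1+t)(1+\xi_1)(1+\xi_2)+(1-t)(1-\xi_1)(1-\xi_2)\big].$$
Each ratio $(1-\xi_i)/(1+\xi_i)$ has positive real part, so their product is not a negative real number. The bracket is therefore nonzero.

**The gap in a field.** We use the Schwarz-lemma argument of Ref. [10] in a non-Hermitian form; compare Ref. [14].

**Lemma 1.** *Let $H=\Psi^\dagger h\Psi-\frac14\sum_jV_jp_j$, with $V_j\geq0$ and $h\eta+\eta h^\dagger\le-2g<0$. Then $H$ has a simple eigenvalue $E_0$ of charge zero, and every other eigenvalue of charge $Q$ satisfies $\operatorname{Re}(E-E_0)\ge\nu_Qg$. The left and right eigenvectors of $E_0$ belong to $\mathcal C$.*

*Proof.* Set
$$T=e^{\epsilon g\hat S}\,\Gamma\big(e^{-\epsilon(h+g\eta)}\big)\,e^{\epsilon\sum_jV_jp_j/4}=1-\epsilon H+O(\epsilon^2).$$
The last two factors preserve $\mathcal C$. The first rescales $K$ by $1/r$, where $r=e^{2\epsilon g}$. Thus $T$ maps $\mathcal C$ to states that are zero-free on $B_r$.

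For any half-filled $\phi$, put $F_m=f_{T^m\phi}/f_{T^m\Phi_0}$. If $c\notin F_m(B_1)$, then $T^m(\phi-c\Phi_0)\in\mathcal C$, and so $c\notin F_{m+1}(B_r)$. Therefore
$$F_{m+1}(B_r)\subset F_m(B_1).\tag{6}$$
The Schwarz lemma applied to $z\mapsto F_{m+1}(zK)-F_{m+1}(zK')$ gives
$$\operatorname{diam}F_{m+1}(B_1)\le r^{-1}\operatorname{diam}F_m(B_1).$$
Hence $F_m$ converges uniformly on $B_1$ to a constant $c(\phi)$, with error $O(r^{-m})$.

The functional $c$ is linear, with $c(\Phi_0)=1$ and $c(T\phi)=\Lambda c(\phi)$, where $\Lambda=c(T\Phi_0)$. The norm of $T^m\Phi_0$ grows at rate $|\Lambda|$, which is nonzero because $T$ is invertible. For $\phi\in\ker c$ we have $\|T^m\phi\|=O(r^{-m})\|T^m\Phi_0\|$.

It follows that $\Lambda$ is simple and all other eigenvalues have modulus at most $|\Lambda|/r$. The eigenvector $\lim\Lambda^{-m}T^m\Phi_0$ lies in $\mathcal C$. Letting $\epsilon\to0$ proves the claims for $Q=0$ and for the right eigenvector. The left eigenvector is covered because $H^\dagger$ satisfies the same hypothesis.

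For $Q\ne0$, append $n$ decoupled noninteracting sites with $h=-g\eta$. They can absorb the charge $-Q$ at energy cost $|Q|g$. Every half-filled state of the enlarged system with chain charge $Q$ has at least $|Q|$ particles in the orbitals $e_{j-}$. So $F_m$ vanishes to order $|Q|$ at $K=0$.

By Eq. (6) and the Schwarz lemma, $\sup_{B_1}|F_m|$ now contracts by $r^{-|Q|}$ at each step. This gives $\operatorname{Re}(E-E_0)+|Q|g\ge2|Q|g$. ∎

*Proof of Theorem 1.* By convexity there is a unit vector $\mathbf n$ with $\mathbf n\cdot\mathbf d(k)\ge g$ for all $k$. For $\eta=-\mathbf n\cdot\boldsymbol\sigma$ we get $h\eta+\eta h\le-2g$. Since $\eta$ is on-site, this inequality survives restriction to an open chain. Apply Lemma 1. ∎

**The gap from the Yang–Lee edge.** From now on $H$ is chiral, $\eta=\sigma_y$, and $M$ is complex. Lemma 1, with $\pm\eta$ and $g=|\operatorname{Re}M|$, defines an analytic eigenvalue $E_0(M)$ off the imaginary axis.

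The *Yang–Lee edge* $X_*$ is the supremum of those $X\geq0$ for which $E_0$ is analytic across the segment $(-iX,iX)$. The next lemma uses superharmonicity of the gap, an idea that goes back to Refs. [15,16].

**Lemma 2.** *Let $0<X\le X_*$ be finite. On $\mathcal D=\mathbb C\setminus\{ix:x\in\mathbb R,\ |x|\ge X\}$, every other eigenvalue of charge $Q$ satisfies*
$$\operatorname{Re}\big(E-E_0(M)\big)\ge\nu_Q\operatorname{Re}\sqrt{M^2+X^2}.\tag{7}$$

*Proof.* On $\mathcal D$, the other eigenvalues of charge $Q$ are the roots of a monic polynomial with analytic coefficients. Let $\gamma_Q(M)$ be the minimum of the left side of Eq. (7).

Then $-\gamma_Q$ is the logarithm of the spectral radius of an analytic matrix, namely $\exp(E_0-\text{companion matrix})$. By Vesentini's theorem [17] such a logarithm is subharmonic, so $\gamma_Q$ is superharmonic. Lemma 1 and continuity give $\gamma_Q\ge\nu_Q|\operatorname{Re}M|$.

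The right side of Eq. (7) is harmonic on $\mathcal D$ and vanishes on the slits. At infinity it equals $\nu_Q|\operatorname{Re}M|+o(1)$. The minimum principle finishes the proof. ∎

In particular, for real $|x|<X_*$ the eigenvalue $E_0(ix)$ is simple and has strictly the smallest real part. Conversely, if the $Q=0$ sector has such an eigenvalue for all $|x|<X$, then $X_*\geq X$. For free fermions, $E_0=-\sum_k\sqrt{|\mathbf d(k)|^2+M^2}$, so the bound (7) is sharp.

**Motion of the edge.** Fix a real vector $\bar{\mathbf s}$ in the $xz$ plane. Let $H^{(0)}$ be a free chiral ring with $g_0=\min_k|\mathbf d^{(0)}(k)|>0$, and let $\mu_0$ be its function (3). Define
$$W_j=p_j-2\bar{\mathbf s}\cdot\mathbf s_j+|\bar{\mathbf s}|^2,\qquad H_v=H^{(0)}-\frac v4\sum_jW_j .$$
Up to a constant, $H_v$ is the model (1) with coupling $v$ and $\mathbf d=\mathbf d^{(0)}+v\bar{\mathbf s}/2$. Denote its edge by $X_*(v)$.

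**Lemma 3.** *Suppose $\langle W_j\rangle\le\delta^2$ in the ground state of $H_v$ whenever $0\le v\le V$ and $X_*(v)>0$. Then, for $0<X<g_0$ and $0\le v\le V$,*
$$X_*(v)\ge X-v\big(\tfrac\delta2+\mu_0(X)\big).$$

*Proof.* Expectations are taken between the left and right eigenvectors of $E_0(M)$. Put $m=\langle s^y_j\rangle$ and $w=\langle W_j\rangle$. By translation invariance, neither depends on $j$.

*Step 1: a local polynomial.* Let $\mathbf y=(-\bar s_x,\zeta,-\bar s_z)$ and $N=\mathbf y\cdot\boldsymbol\sigma$. For $\mathbf y\cdot\mathbf y\neq1$, checking on the four states of site $j$ gives
$$O(\zeta):=\zeta^2+2\zeta s_j^y+W_j=(\mathbf y\cdot\mathbf y-1)\,\Gamma(A),$$
where $A=(N-1)^{-1}(N+1)$ on site $j$ and $A=1$ elsewhere. Moreover,
$$(N+1)\eta(N^\dagger+1)-(N-1)\eta(N^\dagger-1)=4\operatorname{Re}\zeta .$$
By (i), $O(\zeta)$ preserves $\mathcal C$ when $\operatorname{Re}\zeta>0$.

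Let $\operatorname{Re}M>0$, and let $R\in\mathcal C$ be the right eigenvector. The Trotter formula shows that $e^{-\beta H_v(M)}$ preserves $\mathcal C$. Hence
$$\langle\Phi_0|e^{-\beta H_v(M)}O(\zeta)|R\rangle\ne0 .$$
Normalize and let $\beta\to\infty$. By Hurwitz's theorem, $\zeta^2+2m\zeta+w$ has no root with $\operatorname{Re}\zeta>0$, except possibly at the single point where $\mathbf y\cdot\mathbf y=1$.

A root at that point could not move as $M$ varies, so by analyticity it would persist for all $\operatorname{Re}M>0$. But the polynomial tends to $(\zeta+1)^2+|\bar{\mathbf s}|^2$ as $M\to+\infty$. There is therefore no exception.

*Step 2: monotone roots.* Write $M=ix$, $m=i\mu$ and $\zeta=-iu$. Step 1 says that the roots of
$$u^2-2\mu u-w=0\tag{8}$$
satisfy $\operatorname{Im}u\le0$ when $\operatorname{Im}x<0$.

Let $\mathcal S$ be the antiunitary map $c_{j\pm}\to\pm c_{j\pm}^\dagger$, where $c_{j\pm}$ annihilates the orbital $e_{j\pm}$. It fixes $W_j$, reverses $s^y_j$ and $q_j$, and commutes with $H_v(ix)$ for real $x$. Hence $\mu$ and $w$ are real for real $|x|<X_*$.

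By reflection, the roots satisfy $\operatorname{Im}u\ge0$ for $\operatorname{Im}x>0$, so they are real for real $x$. The discriminant is then nonnegative and analytic on $(-X_*,X_*)$, and the roots can be labelled as analytic functions $u_1,u_2$. Each maps nearby points of the lower half-plane into the closed lower half-plane. Therefore $\partial_xu_i\ge0$.

At $x=0$ the Hamiltonian is Hermitian, so $\mu=0$ and $u_i=\pm\sqrt w\le\delta$. Since $u_1+u_2=2\mu$, we obtain $\partial_x\mu\geq0$ and
$$u_i(x)\le\delta+2\mu(x)\qquad(0\le x<X_*).$$

*Step 3: a differential inequality.* First-order perturbation theory gives $\partial_xE_0=L\mu$ and $\partial_vE_0=-Lw/4$. Using $w=-u_1u_2$, we find
$$\partial_v\mu=\tfrac14\big(u_2\,\partial_xu_1+u_1\,\partial_xu_2\big)\le\big(\tfrac\delta2+\mu\big)\,\partial_x\mu.\tag{9}$$
Burgers-type inequalities of this form are familiar for classical ferromagnets in a real field [18].

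*Step 4: continuation.* Take $c>\delta/2+\mu_0(X)$ and put $x(v)=X-cv$. We claim that, as long as $x(v)>0$,
$$X_*(v)>x(v),\qquad \mu(x(v),v)\le\mu_0(X).\tag{10}$$
This holds at $v=0$.

If Eq. (10) holds at some $v$, it holds slightly beyond. The first inequality is stable because $E_0$ is simple and dominant on the compact segment $|x|\le x(v)$. The second is stable because Eq. (9) makes $\mu(x(v),v)$ nonincreasing while $\mu<c-\delta/2$.

Now suppose Eq. (10) holds for all $v<v_1$, and let $x_1=x(v_1)>0$. Passing to the limit in Eq. (7) gives a $Q=0$ gap of at least $2\sqrt{x_1^2-x^2}$ for $|x|<x_1$. Hence $X_*(v_1)\ge x_1$. Also $0\le\mu\le\mu_0(X)$ on $[0,x_1)$.

Near $ix_1$, $E_0$ is a branch of an algebraic function and has a Puiseux expansion. Boundedness of $\mu$ excludes all powers strictly between $0$ and $1$. If $ix_1$ were a branch point, a conjugate branch would give another eigenvalue within $O(x_1-x)$ of $E_0$. This contradicts the square-root gap.

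So $E_0$ is analytic at $ix_1$, and also at $-ix_1$ because $H_v(-ix)=H_v(ix)^\dagger$. Thus $X_*(v_1)>x_1$, and Eq. (10) holds at $v_1$. The claim follows. Finally let $c$ decrease to $\delta/2+\mu_0(X)$. ∎

**The index.** Let $\gamma$ be the $Q=0$ gap. Only the $\ell$ twisted bonds contribute to $U_\ell^\dagger HU_\ell+U_\ell HU_\ell^\dagger-2H$, and its norm is at most $4\pi^2J/\ell$. The variational principle gives [11,12]
$$1-|\langle U_\ell\rangle|^2\le\frac{4\pi^2J}{\ell\gamma}.\tag{11}$$
Since $\mathcal S$ commutes with $H$ and $U_\ell$, the expectation is real. For large $\ell$, its sign is therefore constant along any uniformly gapped chiral path.

To evaluate the sign at $V=0$, write the off-diagonal element of $h(k)$ in the $\eta$ basis as $t_0+t_+e^{ik}+t_-e^{-ik}$.

If $N_w=0$, shrink $t_\pm$ to zero. The gap stays open, and the final state has $\langle U_\ell\rangle=1$.

If $N_w\ne0$, shrink $t_0$ to zero and then the smaller of $t_\pm$. The gap again stays open, and the result is a chain of isolated dimers. Each dimer contributes $\cos[(\theta_{j+1}-\theta_j)/2]$, and the one closing the ring contributes $\cos\pi$. Thus $\langle U_\ell\rangle=-\cos^\ell(\pi/\ell)<0$.

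*Proof of Theorem 2.* Apply Lemma 3 with $\bar{\mathbf s}=0$ and $\delta=1$, followed by Lemma 2. For $X=3g/5$ we have $\mu_0\le3/4$, which gives Eq. (4). The whole path $0\le v\le V$ is gapped, so the index keeps its free value. ∎

**The phase boundary.** *Proof of Theorem 3.* Spin rotations and the shift $k\to k+\pi$ reduce the problem to $0<\alpha<\pi$ and $\Delta\ge0$. Write $\Delta=2\sin\alpha-\lambda V$. Constants below depend only on $\alpha$.

Theorem 1 covers $\lambda<0$. Inside the lobe, concavity gives $g\ge c\lambda V$, so Theorem 2 covers all $\lambda$ above a constant $\lambda_1$. It remains to treat $0\le\lambda\le\lambda_1$.

At $\Delta=2\sin\alpha$, put $k=\pi/2+2u$ with $0\le u\le\pi$. The Bloch vector is
$$\mathbf d_*=4\sin u\,\big(-\cos u,\;0,\;\cos(u-\alpha)\big).$$
The vector $\mathbf n=(\cos\alpha,0,1)$ satisfies $\mathbf n\cdot\mathbf d_*=4\sin\alpha\sin^2u$. It is therefore an inward normal to the ellipse at the origin. Choose
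$$\bar{\mathbf s}=-\int\frac{dk}{2\pi}\frac{\mathbf d_*}{|\mathbf d_*|},\qquad\text{so that}\qquad \mathbf n\cdot\bar{\mathbf s}=-2\kappa .$$

Take $\mathbf d^{(0)}=\mathbf d-V\bar{\mathbf s}/2$, so that $H_V=H$ up to a constant. This ellipse is $\mathbf d_*$ translated by a vector $\mathbf t=O(V)$ with $\mathbf n\cdot\mathbf t=(\kappa-\lambda)V$. Hence
$$g_0=|\kappa-\lambda|V/|\mathbf n|+O(V^2).$$
For $|\lambda-\kappa|\gg V$, it encloses the origin exactly when $\lambda>\kappa$.

Let $L\ge V^{-1/2}$. In the sum $\mu_0(g_0/2)$, the modes with $|k-\pi/2|<\sqrt V$ form a fraction $O(\sqrt V)$, and each contributes at most $1/\sqrt3$. Every other mode contributes $O(\sqrt V)$. So $\mu_0(g_0/2)=O(\sqrt V)$.

Next we bound $\delta$. Each $H_v$ differs by $O(VL)$ in norm from the free Hamiltonian of $\mathbf d_*$. Its ground state therefore has excitation energy $O(VL)$ with respect to that Hamiltonian. Splitting the modes as above shows that the quasiparticle density is $\rho=O(\sqrt V)$.

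Normal-order $W_j$ with respect to these quasiparticles. Every nonconstant monomial has an annihilator on the right or a creator on the left. By translation invariance and the Cauchy–Schwarz inequality, its expectation is $O(\sqrt\rho)$.

By Wick's theorem, $\langle p_j\rangle_{\rm free}=|\langle\mathbf s_j\rangle_{\rm free}|^2$. The constant term is thus $|\langle\mathbf s_j\rangle_{\rm free}-\bar{\mathbf s}|^2=O(L^{-2})$. Altogether $\langle W_j\rangle=O(V^{1/4})$, so $\delta=O(V^{1/8})$.

Lemma 3 with $X=g_0/2$ now gives
$$X_*(v)\ge g_0/2-O(V^{9/8})\qquad(0\le v\le V).$$
This is positive, uniformly in $L$, when $|\lambda-\kappa|\ge CV^{1/8}$ with $C$ large. By Lemma 2 the path is gapped, and the index is that of $\mathbf d^{(0)}$. ∎

**Edge modes.** We use quasi-adiabatic continuation [19] and the Lieb–Robinson bound for even fermionic operators [20]. Along a smooth path $H_s$ with a unique ground state and gap at least $\gamma$,
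$$\partial_s\langle A\rangle=i\int dt\,F(\gamma t)\,\big\langle[e^{itH_s}(\partial_sH_s)e^{-itH_s},A]\big\rangle ,$$
where the fixed function $F$ decays faster than any power. For a fixed local even observable $A$, this has two consequences.

(L1) If the gap is uniform, then $|\partial_M\langle A\rangle|$ is bounded uniformly in $L$. In particular, the pseudoscalar condensate vanishes.

(L2) Changing one bond at distance $D$ along a gapped path changes $\langle A\rangle$ by $O(\gamma^{-1}(\gamma D)^{-n})$, for every $n$.

*Proof of Theorem 4(a).* Suppose the open chain has gap at least $\gamma>0$ along a sequence $L\to\infty$. Fix $\ell>4\pi^2J/\gamma$ so large that $\langle U_\ell\rangle<-1/2$ on the ring, and place the twist in the middle of the chain.

By (L1), $E_{\rm ring}(0)-E_{\rm ring}(M)=O(LM^2)$. Removing one bond changes a ground energy by at most $J$. Hence
$$E_{\rm open}(0)-E_{\rm open}(L^{-1/2})=O(1).$$
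The function $E_{\rm open}(M)$ is even and concave, with derivative $-\langle\hat S\rangle_M$. So some $M\in[L^{-3/4},L^{-1/2}]$ satisfies $M\langle\hat S\rangle_M=O(1/\ln L)$.

The open-chain ground state at this $M$ therefore has energy $O(1/\ln L)$ above the ground state at $M=0$. By the assumed gap, the two states coincide in norm up to a phase and an error $o(1)$.

At this $M$, Lemma 1 keeps the gap at least $M$ while the last bond is switched on. By (L2) and (L1), $\langle U_\ell\rangle$ then differs by $o(1)$ from its value on the ring at $M=0$. Thus $\langle U_\ell\rangle<0$ in the open-chain ground state.

Finally, following Ref. [12], replace $\theta_j$ by $(1-t)\theta_j+2\pi t$. On the open chain, Eq. (11) holds for every $t\in[0,1]$, so the real expectation of the twist never vanishes. But it is negative at $t=0$ and equals $1$ at $t=1$, a contradiction. ∎

**Strong coupling.** *Proof of Theorem 4(b).* Suppose the gap is at least $\gamma$ throughout $[0,V_1]$. Choose $\ell$ large, independently of $V_1$. By Eq. (11), $\langle U_\ell\rangle<0$ at $V_1$.

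Comparison with the best singly occupied product state gives $\langle q_j^2\rangle\le2J/V_1$. Since $U_\ell=1$ on configurations with all $q_j=0$ in its support,
$$\langle U_\ell\rangle\ge1-4\ell J/V_1 .$$
This is a contradiction for $V_1>4\ell J$. ∎

*Proof of Theorem 4(c).* We use Theorem 1 of Ref. [21]. Consider a translation-invariant spin ring $\sum_j(h_j+\varphi_j)$ with two-site terms. Let each $h_j$ be diagonal in a product basis, with a unique zero-energy ground state built from a fixed site vector and a gap of at least $1$. There are universal $a,b>0$ such that, if $|\langle\varphi_j\rangle|\le a\langle h_j\rangle+b$ in all states, the ring has a unique ground state and a size-independent gap.

For odd $L$ at half filling, the Jordan–Wigner transformation gives a periodic spin ring. Take
$$h_j=\frac1{|\mathbf d_0|}\sum_{i=j,j+1}\Big(\frac V2q_i^2+\mathbf d_0\cdot\mathbf s_i+|\mathbf d_0|\Big),$$
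and let $\varphi_j$ be $2/|\mathbf d_0|$ times the bond hopping. The hopping has no matrix elements between states with $q_j=q_{j+1}=0$. Therefore
$$|\langle\varphi_j\rangle|\le\frac{4J}{|\mathbf d_0|}\langle q_j^2+q_{j+1}^2\rangle^{1/2}\le a\langle h_j\rangle+\frac{8J^2}{aV|\mathbf d_0|}.$$
The hypothesis holds for $V\ge8J^2/(ab|\mathbf d_0|)$, and it continues to hold as the hopping is turned off. The ground state is thus half filled and trivial. ∎
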